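\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\e{\varepsilon}
\def\la{\lambda}
\def\om{\omega}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\cc{{\mathfrak c}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\Ad{\operatorname{Ad}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Ind{\operatorname{Ind}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[A dichotomy in twisted Burnside theory]
{Twisted Burnside theorem for the full unitary dual: a dichotomy}
\author{Claude}
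\date{Autonomous unpublished manuscript}

\begin{abstract}
For an automorphism $\phi$ of a countable group $G$, let $R(\phi)$ count
the twisted conjugacy classes and let $S(\phi)$ count the fixed points in the
unitary dual. Fel'shtyn and Hill conjectured that these numbers agree as soon
as either is finite. Fel'shtyn, Troitsky and Vershik found an example with
$R(\phi)=4<S(\phi)$.

We prove that always either $S(\phi)=R(\phi)<\infty$ or
$S(\phi)=2^{\aleph_0}$. Thus one half of the conjecture is true for all
countable groups. If $G$ is finitely generated, the first case occurs exactly
when $R(\phi)$ is finite and $G$ is virtually nilpotent. This decides the
conjecture for every automorphism of every finitely generated group.

We also prove the main intended consequence of the conjecture, the Gauss
congruences for Reidemeister numbers, for all finitely generated residually
finite groups. They fail for the free group of infinite rank, so no choice of
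dual object repairs the conjecture for all countable groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: the conjecture, its history, and the results}

\begin{dfn}
An endomorphism $\phi$ of a group $G$ defines the action
$g\mapsto hg\phi(h)^{-1}$, $h\in G$, of $G$ on itself. Its orbits are the
\emph{Reidemeister classes}, and their number $R(\phi)$ is the
\emph{Reidemeister number}. An irreducible unitary representation $\rho$ of
$G$ is \emph{fixed} if $\rho\circ\phi\cong\rho$. We write $S(\phi)$ for the
number of equivalence classes of fixed representations, and $S_f(\phi)$ for
the number of finite-dimensional ones.
\end{dfn}

For a finite group $R(\phi)=S(\phi)$. This is Burnside's theorem when $\phi$
is the identity, and is due to Ado and Ree in general (see \cite{ST}). The
conjecture of Fel'shtyn and Hill \cite{FH}, as stated in \cite{FT06,FTV},
makes two assertions about an automorphism of a countable group:
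\begin{itemize}
\item[(R)] if $R(\phi)$ is finite, then $S(\phi)=R(\phi)$;
\item[(S)] if $S(\phi)$ is finite, then $R(\phi)=S(\phi)$.
\end{itemize}
Its motivation comes from Nielsen fixed point theory. If the numbers
$R(\phi^n)$ count the periodic points of a map, they satisfy the Gauss
congruences
\begin{equation}\label{eq:gauss}
\sum_{d\mid n}\mu(d)\,R(\phi^{n/d})\equiv 0 \pmod n,
\end{equation}
where $\mu$ is the M\"obius function.

Two results mark what has been known about the conjecture.

\begin{teo}[\cite{FT06}]
Both {\rm (R)} and {\rm (S)} hold for finitely generated groups of type
{\rm I}, that is, for finitely generated virtually abelian groups.
\end{teo}

\begin{teo}[\cite{FTV}]
A polycyclic group $\Z^2\rtimes\Z$ has an automorphism with
$R(\phi)=S_f(\phi)=4$ and $S(\phi)\ge5$.
\end{teo}

After this example the work moved from $S$ to $S_f$. The implication
$R(\phi)<\infty\Rightarrow R(\phi)=S_f(\phi)$, and with it
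(\ref{eq:gauss}), was proved for virtually polycyclic groups \cite{FT07} and
for residually finite groups of finite Pr\"ufer rank \cite{Tro24}. For
virtually polycyclic groups even the rationality of the Reidemeister zeta
function is now known \cite{Ter}. The implication fails for some infinitely
generated residually finite groups \cite{Tro16}. For finitely generated
residually finite groups it was announced, together with (\ref{eq:gauss}), in
the preprint \cite{FT12}, but later work such as \cite{Tro24} treats it as a
conjecture. These results leave open whether (S) is true and for which groups
(R) is true.

Our main results answer these questions. Put $\cc=2^{\aleph_0}$. A group is
\emph{FC-hypercentral} if each of its nontrivial quotients has a finite
conjugacy class other than $\{1\}$.

\begin{teo}\label{teo:main}
Let $\phi$ be an automorphism of a countable group $G$. Then either
$$
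S(\phi)=R(\phi)<\infty\qquad\mbox{or}\qquad S(\phi)=\cc .
$$
In the first case $G$ is FC-hypercentral and every fixed representation has
finite image. In particular, {\rm (S)} holds for all countable groups.
\end{teo}

\begin{teo}\label{teo:fg}
Let $\phi$ be an automorphism of a finitely generated group $G$. If $G$ is
virtually nilpotent and $R(\phi)<\infty$, then $S(\phi)=R(\phi)$. In all other
cases $S(\phi)=\cc$.
\end{teo}

So, for a finitely generated group and any one automorphism with
$R(\phi)<\infty$, the twisted Burnside theorem is equivalent to polynomial
growth. On the way we prove a twisted analogue of the Gelfand--Raikov theorem,
which needs no finiteness assumption.

\begin{teo}\label{teo:sep}
Let $\phi$ be an automorphism of a countable group $G$, and let $K$ be the
intersection of the kernels of all fixed representations. Then every
Reidemeister class is a union of cosets of $K$.
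\end{teo}

By Theorem \ref{teo:fg}, the full dual cannot give (\ref{eq:gauss}) for
finitely generated groups beyond polynomial growth. We obtain the congruences
without a dual object.

\begin{teo}\label{teo:gauss}
{\rm (a)} Let $\phi$ be an endomorphism of a finitely generated residually
finite group with $R(\phi^n)<\infty$. Then $R(\phi^d)<\infty$ for all
$d\mid n$, and the sum in {\rm (\ref{eq:gauss})} is a nonnegative multiple of
$n$.

{\rm (b)} For every sequence $a_1,a_2,\dots$ of positive integers there is an
automorphism $\phi$ of a countable free group with $R(\phi^n)=a_n$ for all
$n$.
\end{teo}

The difficulty in Theorem \ref{teo:main} is to construct fixed
representations. An invariant primitive ideal of $C^*(G)$ is not enough:
Kishimoto \cite{K83} showed that a periodic automorphism of a separable simple
$C^*$-algebra has a covariant irreducible representation only if its Connes
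invariant \cite{Con} is trivial, and that this condition suffices. Section
\ref{sec:cov} proves the variant of his existence theorem that we need (see
also \cite{BEK} for related results). The main new step is in Sections
\ref{sec:reg} and \ref{sec:lift}. There we use Reidemeister classes to find
traces on normal subgroups for which all obstructions of this kind vanish, and
we carry this property through a transfinite Clifford reduction. Theorems
\ref{teo:main}--\ref{teo:sep} are deduced in Section \ref{sec:proofs}. Theorem
\ref{teo:gauss} is proved independently in Section \ref{sec:gauss}.

\section{Some technical preliminaries}

In Sections 2--6, unless stated otherwise, $\phi$ is an automorphism of a
countable group $G$. Representations are unitary, and
$[a,b]=aba^{-1}b^{-1}$. Clearly $S(\phi)\le\cc$. Put
$$
\Gamma=G\rtimes\<t\>,\qquad \<t\>\cong\Z,\qquad tgt^{-1}=\phi(g).
$$
The map $g\mapsto gt$ identifies Reidemeister classes with $G$-conjugacy
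classes in the coset $Gt$. These are also $\Gamma$-conjugacy classes, because
$\Gamma=G\<x\>$ for each $x\in Gt$. An irreducible representation of $G$ is
fixed iff it extends to $\Gamma$. A subgroup $N\le G$ is \emph{invariant} if
it is normal in $\Gamma$. We then write $R(G/N)$ for the Reidemeister number
of the induced automorphism.

A \emph{character} of a group $N$ is an extreme point $\theta$ of the set of
normalized positive definite class functions. Its GNS representation
$\pi_\theta$ generates a finite factor $\cM_\theta$, and distinct characters
give disjoint representations \cite[\S6.8]{Dix}. Homomorphisms to $\T$ are
called \emph{linear} characters.

The elements of $G$ with finite conjugacy class form a characteristic subgroup
$FC(G)$. Iterating transfinitely, one gets a characteristic subgroup
$FC_\infty(G)$ with $FC(G/FC_\infty(G))=1$. It equals $G$ iff $G$ is
FC-hypercentral. By induction along this series, a normal subgroup that meets
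$FC(G)$ trivially also meets $FC_\infty(G)$ trivially. Besides standard facts
we use three theorems.
\begin{itemize}
\item A finitely generated FC-hypercentral group is virtually nilpotent
\cite{DM,McL}.
\item If $G$ is FC-hypercentral, every primitive ideal of $C^*(G)$ is maximal
(Echterhoff \cite{Ech}).
\item If $A$ is a simple unital $C^*$-algebra and all nonzero powers of an
automorphism $\a$ are outer, then $A\rtimes_\a\Z$ is simple (Kishimoto
\cite{K81}).
\end{itemize}

The next two lemmas are known; cf.\ \cite{FT07} and \cite{Jab}.

\begin{lem}\label{lem:fd}
If $R(\phi)<\infty$, then $S_f(\phi)\le R(\phi)$, and all finite-dimensional
fixed representations have finite image.
\end{lem}

\begin{proof}
Extend such a $\rho$ to $\Gamma$. The function $g\mapsto\Tr\rho(gt)$ is a
nonzero linear combination of matrix coefficients of $\rho$, and it is
constant on Reidemeister classes. For inequivalent $\rho$ these functions are
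linearly independent. If $\rho(g_1),\dots,\rho(g_r)$ span the matrix algebra,
then $\rho(g)$ is determined by the numbers $\Tr\rho(gg_it)$, which take
finitely many values.
\end{proof}

\begin{lem}\label{lem:stab}
Let $\psi$ be an endomorphism of a finitely generated residually finite group
with $R(\psi)=r<\infty$. Then the stabilizers of the twisted conjugation action
have orders bounded in terms of $r$.
\end{lem}

\begin{proof}
Fully invariant subgroups of finite index separate points, and a stabilizer
maps into a stabilizer of the quotient. So it suffices to treat a finite group
with at most $r$ classes. The orders $s_i$ of the stabilizers of class
representatives satisfy $\sum 1/s_i=1$. This equation has finitely many
solutions with at most $r$ terms.
\end{proof}

\section{Covariant irreducible representations}\label{sec:cov}

A \emph{null sequence} is a bounded sequence of operators that tends to $0$
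strongly. A representation \emph{respects} a bounded sequence if it maps some
subsequence to a null sequence. This section is devoted to the following
statement and two of its consequences.

\begin{prop}\label{prop:cov}
Let $A$ be a separable unital $C^*$-algebra that is weakly dense in a
{\rm II}${}_1$ factor $\cM$. Let $\a$ be an automorphism of $\cM$ with
$\a(A)=A$, and suppose that for $j\ge1$ and unitary $V\in\cM$
\begin{equation}\label{eq:obs}
\a^j=\Ad V\quad\Longrightarrow\quad\a(V)=V.
\end{equation}
Then $A$ has $\cc$ pairwise inequivalent faithful irreducible representations
$\pi$ with $\pi\circ\a\cong\pi$. They can be chosen to respect countably many
given sequences in $A$ that are null in $\cM$.
\end{prop}

We argue by Baire category in the weak${}^*$ topology. Let $A\subset B$ be
separable $C^*$-algebras of operators containing $1$. We need three
observations.

(G1) Normal states are dense among all states of $B$. Pure states form a
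$G_\delta$ set. If $B$ acts irreducibly, vector states are dense among pure
states \cite[3.4.1]{Dix}.

(G2) The states $\om$ with $\pi_\om$ faithful form a $G_\delta$ set, since
$\|\pi_\om(b)\|$ is lower semicontinuous in $\om$. So do the states for which
$\pi_\om$ respects a given bounded sequence $(c_k)$. Indeed, if $(b_i)$ is
dense in $B$, the condition says that for each $l$ there is $k\ge l$ with
$\om(b_i^*c_k^*c_kb_i)<1/l$ for $i\le l$. If $B''$ is a factor and $(c_k)$ is
null, both sets contain all normal states.

(G3) Let $X$ be a nonempty $G_\delta$ set of states such that $\pi_\om|_A$ is
irreducible for $\om\in X$. Suppose that, for each vector state $\psi$ of any
of these representations of $A$, the closed set
$\{\om\in X:\|\om|_A-\psi\|\le1/2\}$ is nowhere dense in $X$. Then the
$\pi_\om|_A$ fall into $\cc$ equivalence classes. Indeed, each class is
covered by countably many such sets, so it is meagre. The equivalence relation
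is $F_\sigma$: it says that $\|(\om-\om'\circ\Ad u)|_A\|\le1$ for some $u$ in
a fixed countable dense set of unitaries of $A$. Now apply the theorems of
Kuratowski--Ulam and Mycielski \cite[8.41, 19.1]{Kec}.

\begin{lem}\label{lem:generic}
Suppose that $A''=B''$ is a factor and that $B$ contains no minimal projection
of $B''$.

{\rm (a)} Every nonempty open set of states of $B$ contains all normal states
supported under some nonzero nonminimal projection $p\in B''$.

{\rm (b)} For a generic state $\om$ of $B$, $\pi_\om$ is faithful and
$\pi_\om|_A$ is irreducible. Every dense $G_\delta$ set of such states gives
$\cc$ inequivalent representations of $A$.
\end{lem}

\begin{proof}
The algebra $B$ is prime. It is antiliminal, for otherwise it would contain a
projection $q\neq0$ with $qBq=\C q$. So pure states are dense among all
states, by Glimm's lemma \cite[11.2.4]{Dix}.

(a) Take a pure state $\om_1$ in the open set. Let $(b_i)$ be dense in the
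unit ball of its left kernel, and put $h=\sum2^{-i}b_i^*b_i$. Then $\om_1$ is
the only state vanishing at $h$. By compactness, the open set contains
$\{\om:\om(h)\le\delta\}$ for some $\delta>0$. Take the spectral projection
$p=1_{[0,\delta)}(h)\ne0$. If $p$ were minimal, $0$ would be the only point of
the spectrum of $h$ in $[0,\delta)$, and $p$ would lie in $B$.

(b) Each $b\in B$ is the strong limit of a bounded sequence $a_k\in A$. By
(G1) and (G2), a generic $\pi_\om$ is irreducible, is faithful, and respects
$(b-a_k)$ for a countable dense set of $b$. Then
$\pi_\om(A)''=\pi_\om(B)''$. Two normal states with orthogonal supports are at
distance $2$ on $A$, so (a) verifies the hypothesis of (G3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
Let $d\Z$, $d\ge0$, be the group of those $j$ for which $\a^j$ is inner. If
$d\ge1$, write $\a^d=\Ad V$ and put $A_1=C^*(A,V)$. If $d=0$, put $A_1=A$. By
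(\ref{eq:obs}), $\a(A_1)=A_1$. If $d=1$, then Lemma \ref{lem:generic} for
$A\subset A_1$, together with (G2), finishes the proof. Let $d\ne1$.

\emph{Step 1. For a generic state $\om$ of $A_1$, the representations
$\pi_\om\a^{-m}|_A$, $m\in\Z/d\Z$, are pairwise inequivalent.}
By Kadison's transitivity theorem it suffices to show the following. For
$\beta=\Ad u\circ\a^j$, with $u\in A$ unitary and $j\notin d\Z$, the closed
set $\{\om:\|(\om-\om\beta)|_A\|\le1/2\}$ has empty interior.

Otherwise take $p$ from Lemma \ref{lem:generic}(a), and shrink it so that
$p=e_{11}$ for a finite system of matrix units $e_{ij}\in\cM$ with
$\sum e_{ii}=1$. The states $\tr(q\,\cdot)/\tr q$ show that
$\|\beta(q)-q\|_1\le\frac12\tr q$ for all projections $q\le p$. By the
spectral theorem $\|\beta(v)-v\|_1\le\frac12\tr p$ for all unitaries $v$ of
$p\cM p$. Hence $\operatorname{Re}\tr(\beta(v)v^*)\ge\frac12\tr p$. The element
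$y$ of least $2$-norm in the closed convex hull of all $\beta(v)v^*$ is
therefore nonzero. By its uniqueness, $\beta(v)y=yv$ for all these $v$. Then
$w=\sum\beta(e_{i1})ye_{1i}\ne0$ satisfies $\beta(a)w=wa$ for all $a\in\cM$.
So $\beta$ is inner, a contradiction.

\emph{Step 2. An auxiliary algebra.}
Fix $\pi=\pi_\om$ with $\om$ generic. Let $A_1$ act on
$\cH=\bigoplus_m\cH_m$ by $\bigoplus_m\pi\a^{-m}$, where $m\in\Z$ if $d=0$ and
$0\le m<d$ otherwise. From now on, indices are read modulo $d$. As in (G2), we
may assume that this representation respects the given sequences. Passing to
subsequences, we make them null on $\cH$. By Step 1, the weak closure of $A$
on $\cH$ is $\prod_mB(\cH_m)$.

Let $U$ be the shift $\cH_m\to\cH_{m+1}$, with the component
$\cH_{d-1}\to\cH_0$ equal to $\pi(V)$ if $d\ge2$. Then $UaU^*=\a(a)$, and
$U^d=V$ if $d\geq 2$. The algebra $B=C^*(A_1,U)$ acts irreducibly. It is the
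closed span of the \emph{monomials} $aU^j$, $a\in A_1$. Finite sums of
monomials will be called polynomials.

Fix a unit vector $\zeta\in\cH_0$. Its state $\om_\zeta$ is the only extension
of $\om_\zeta|_{A_1}$ to a state of $B$. Indeed, let $\xi$ be the cyclic
vector of an extension. For $j\notin d\Z$, the vectors $\xi$ and $U^j\xi$ give
inequivalent pure states of $A_1$, so $\<aU^j\xi,\xi\>=0$. For $j\in d\Z$ we
have $aU^j\in A_1$.

By (G1) there are unit vectors $\zeta_m^k\in\cH_m$ whose states converge to
$\om_\zeta$ on $A_1$ as $k\to\infty$. The same holds for each finite
combination $\sum_ms_m\zeta^k_m$ with $\sum|s_m|^2=1$. By uniqueness of the
extension and compactness, the states of these combinations converge to
$\om_\zeta$ on $B$. Polarization gives
\begin{equation}\label{eq:asym}
\lim_k\<b\zeta_m^k,\zeta_{m'}^k\>=\delta_{mm'}\<b\zeta,\zeta\>,\qquad b\in B.
\end{equation}

\emph{Step 3. For a generic pure state $\om$ of $B$ we have
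$\pi_\om(U)\in\pi_\om(A)''$.}
For a finite set $F$ of polynomials and $\e>0$, let $O(F,\e)$ be the set of
pure states $\om$ for which there is $a\in A$ with $\|a\|\le2$ and
$$
\om\bigl(b^*(U-a)^*(U-a)b\bigr)<\e,\qquad b\in F .
$$
It is open, and it suffices to show that it is dense. By (G1), it is enough to
approximate $\om_{c\zeta}$, where $c$ is a polynomial with $\|c\zeta\|=1$.

Let $I=\Z/d\Z$ if $d\ge2$, and let $I=\{1,\dots,l\}$ with $l$ large if $d=0$.
Put $\eta_k=|I|^{-1/2}\sum_{m\in I}\zeta_m^k$. By (\ref{eq:asym}), the states
of the vectors $c\eta_k/\|c\eta_k\|$ tend to $\om_{c\zeta}$. Choose monomials
$b_1,\dots,b_r$ such that the vectors $b_i\zeta$ are orthonormal and their
span contains $Fc\zeta$. Define
$$
T_k=\sum_{i=1}^r\sum_{m\in I}\<\,\cdot\,,b_i\zeta_m^k\>\,Ub_i\zeta_{m-1}^k .
$$
This operator preserves each $\cH_m$, so $T_k\in A''$. By (\ref{eq:asym}),
$\|T_k\|\to1$ and $T_kbc\zeta_m^k-Ubc\zeta_{m-1}^k\to0$ for $b\in F$,
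$m\in I$. So $\limsup_k\|(T_k-U)bc\eta_k\|$ is zero if $d\ge2$, and is at most
$2\|bc\|/\sqrt l$ if $d=0$. Choose first $l$ and then $k$ large. Kaplansky's
density theorem replaces $T_k$ by an element $a\in A$ with $\|a\|\le2$. Thus
the state of $c\eta_k/\|c\eta_k\|$ lies in $O(F,\e)$.

\emph{Step 4.} By Step 3 and (G2), for a generic pure state $\om$ of $B$ the
representation $\pi_\om|_A$ is irreducible, faithful and $\a$-invariant, and
it respects the given sequences. None of the $\pi\a^{-m}|_A$ is
$\a$-invariant. So every vector state of $\pi_\om|_A$ is at distance $2$ on
$A$ from every vector state of $\cH$. The latter are dense among pure states
of $B$, and (G3) applies.
\end{proof}

\begin{cor}\label{cor:icc}
If $G\ne1$ and $FC(G)=1$, then $G$ has $\cc$ inequivalent faithful fixed
representations.
\end{cor}

\begin{proof}
Take $A=C^*_r(G)$ in the group factor. If $\phi^j=\Ad V$, then $V^*t^j$
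commutes with $G$ in the von Neumann algebra of $\Gamma$. So its Fourier
coefficients are supported on finite $G$-conjugacy classes in $Gt^j$. Two
elements of such classes differ by an element of $FC(G)=1$. Hence there is
only one such element, and by uniqueness it commutes with $t$. This gives
(\ref{eq:obs}).
\end{proof}

\begin{cor}\label{cor:fd}
If $S(\phi)<\cc$, then $G$ is FC-hypercentral and all fixed representations
are finite-dimensional.
\end{cor}

\begin{proof}
For the first claim apply Corollary \ref{cor:icc} to $G/FC_\infty(G)$. Let
$\rho$ be fixed, and extend it to $\Gamma$. Put $A=\rho(C^*(G))$,
$U=\rho(t)$, $\a=\Ad U$ and $B=C^*(A,U)$. By Echterhoff's theorem $A$ is
simple. We claim that $B$ is simple. If no nonzero power of $\a$ is inner on
$A$, this follows from Kishimoto's theorem.

Otherwise $U^d\in A$ for some $d\ge1$, by irreducibility. Then $B$ is a
quotient of the universal algebra $\tilde B$ generated by $A$ and a unitary
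$u$ with $uau^*=\a(a)$ and $u^d=U^d$. The action of $\Z/d\Z$ given by
$u\mapsto e^{2\pi i/d}u$ has fixed algebra $A$. The intersection of the orbit
of a maximal ideal is invariant and meets $A$ trivially, so it is zero by
averaging. Thus $\tilde B$ is a finite product of simple algebras, and its
irreducible quotient $B$ is simple.

If $\rho$ were infinite-dimensional, the simple unital algebra $B$ would
contain no projection of rank one. Lemma \ref{lem:generic}(b) would then give
$S(\phi)=\cc$.
\end{proof}

\section{Construction of regular characters}\label{sec:reg}

Let $L$ be a group, $x\in L$, and $N$ a normal subgroup of $L$. The subgroup
$C=\{\la\in L:[x,\la]\in N\}$ acts on the coset $Nx$ by conjugation:
\begin{equation}\label{eq:act}
\la(nx)\la^{-1}=(\la n\la^{-1})\,[x,\la]^{-1}x .
\end{equation}
If $\la\in L$ fixes a character $\theta$ of $N$, it induces an automorphism
$\a_\la$ of $\cM_\theta$. A \emph{$\la$-intertwiner} is an element
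$w\in\cM_\theta$ with $aw=w\a_\la(a)$ for all $a\in\cM_\theta$. The space of
$\la$-intertwiners is zero or is spanned by one unitary.

\begin{dfn}
A character $\theta$ of $N$ is \emph{regular} (for $x$, in $L$) if $x$ fixes
$\theta$ and
\begin{equation}\label{eq:reg}
\a_x(w)\,\pi_\theta([x,\la])=w
\end{equation}
for every $\la\in C$ that fixes $\theta$ and every $\la$-intertwiner $w$.
\end{dfn}

For $\la=x^j$ this is condition (\ref{eq:obs}). For a linear character it says
that $\theta([x,\la])=1$, which is the classical regularity condition of the
theory of projective representations.

\begin{lem}\label{lem:chain}
Let $N$ be the union of a chain of normal subgroups $N_i$ of $L$. If the
restriction of a function $\theta$ to each $N_i$ is a regular character, then
$\theta$ is a regular character of $N$.
\end{lem}

\begin{proof}
Clearly $\theta$ is an $x$-invariant character. Let $E_i$ be the trace
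preserving conditional expectation onto $\pi_\theta(N_i)''$. If $w$ is a
$\la$-intertwiner, then $E_i(w)$ is a $\la$-intertwiner for $\theta|_{N_i}$.
It satisfies (\ref{eq:reg}) as soon as $[x,\la]\in N_i$. Finally,
$E_i(w)\to w$ in the $2$-norm.
\end{proof}

Twisted invariant functionals are the source of regularity.

\begin{lem}\label{lem:trace}
Let $\theta$ be a character of $N$ and $\cA$ the linear span of
$\pi_\theta(N)$. Let $\tau\ne0$ be a linear functional on $\cA$ such that the
function $nx\mapsto\tau(\pi_\theta(n))$ is invariant under the stabilizer of
$\theta$ in $C$. If $x$ fixes $\theta$ and all intertwiners lie in $\cA$, then
$\theta$ is regular. These two conditions hold automatically when
$\dim\cM_\theta<\infty$.
\end{lem}

\begin{proof}
Invariance under $N$ gives $\tau(ab)=\tau(b\a_x(a))$. Let $w$ be a unitary
$\la$-intertwiner and $k=\pi_\theta([x,\la])$. Then $\a_x(w)k$ is again a
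$\la$-intertwiner, so $\a_x(w)k=cw$ with $c\in\T$. By (\ref{eq:act}),
$$
\tau(a)=\tau(\a_\la(a)k^{-1})=\bar c\,\tau(w^*a\,\a_x(w))=\bar c\,\tau(a).
$$
Hence $c=1$. In the finite-dimensional case $\cA=\cM_\theta$ and
$\tau=\Tr(\,\cdot\,T)$ with $T\ne0$. Invariance under $N$ says that
$T\pi_\theta(n)=\pi_\theta(xnx^{-1})T$, so $x$ fixes $\theta$.
\end{proof}

For the rest of the section, $Z$ is either the trivial group or $\T$, embedded
in the centre of $L$. We assume that $L/Z$ is countable and that
\begin{equation}\label{eq:Z}
[x,\la]\in Z\quad\Longrightarrow\quad[x,\la]=1\qquad(\la\in L).
\end{equation}

\begin{dfn}
A normal subgroup $E\supsetneq Z$ of $L$ is \emph{basic} if it is of one of
the following types.
\begin{enumerate}
\item $E/Z$ is finite.
\item $E$ is abelian and is generated by $Z$ and the conjugates of a finite
set $Y$, and every conjugate of $Y$ has the form $x^jYx^{-j}$.
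\item $E/Z$ is abelian and $Z$ is the centre of $E$.
\item $E/Z=\bigoplus_{j\in\Z}B_j$, where $B_j=x^jB_0x^{-j}$ and $B_0$ is a
finite direct product of finite nonabelian simple groups.
\end{enumerate}
\end{dfn}

Type (3) does not occur when $Z=1$. Similar building blocks are used by Bekka
and de la Harpe \cite{BH} in their study of faithful representations.

\begin{lem}\label{lem:basic}
Let $D\supsetneq Z$ be normal in $L$. Let $H$ be a group of automorphisms of
$D$ that fixes $Z$ pointwise, has finite orbits, contains the inner
automorphisms of $D$, and is normalized by $x$. Suppose that $L$ acts on $D$
by elements of $H\<x\>$. Then $D$ contains an $H$-invariant basic subgroup,
with $Y$ or $B_0$ also $H$-invariant in types {\rm (2)} and {\rm (4)}.
\end{lem}

\begin{proof}
The group $D/Z$ has finite conjugacy classes, and we use two standard
properties of such groups \cite[\S14.5]{Rob}. If $D/Z$ is torsion-free, it is
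abelian; put $E=D$. Otherwise the $H$-orbit of a torsion element generates a
finite group. So $D/Z$ has a finite minimal nontrivial $H$-invariant subgroup
$B_0$, which is abelian or a product of nonabelian simple groups. By
minimality, any two of the groups $x^jB_0x^{-j}$ coincide, or else commute and
intersect trivially. The group $E/Z$ that they generate is finite, or abelian,
or as in (4).

It remains to treat abelian $E/Z$. Either (3) holds, or $E$ has a central
element $e\notin Z$. In the latter case, $Z$ and the conjugates of the
$H$-orbit $Y$ of $e$ generate a subgroup of type (2).
\end{proof}

In particular, every nontrivial invariant subgroup of $FC(G)$ contains a
subgroup that is basic in $\Gamma$, with $Z=1$, for all $x\in Gt$ at once.

\begin{lem}\label{lem:step}
Every basic subgroup $E$ has a regular character $\vartheta$ with
$\vartheta(c)=c$ for $c\in Z$. When $Z=1$, the following also hold.

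{\rm (a)} If $Ex$ meets more than one conjugacy class of $L$, one can take
$\vartheta\ne1$ with $\pi_\vartheta(C^*(E))$ simple.

{\rm (b)} If $E$ is of type {\rm (2)} and $Ex$ meets infinitely many classes,
then $E$ has $\cc$ regular linear characters.

{\rm (c)} If $E$ is of type {\rm (4)}, one can take $\pi_\vartheta(C^*(E))$
simple and infinite-dimensional.
\end{lem}

\begin{proof}
Take $N=E$ in the notation above. Define $f$ on $Ex$ by
$f(c\la x\la^{-1})=c$ for $c\in Z$, $\la\in C$, and $f=0$ elsewhere. It is
well defined by (\ref{eq:Z}). It is nonzero, $C$-invariant and
$Z$-equivariant.

\emph{Type} (1). Decompose $e\mapsto f(ex)$ into its components $f_\vartheta$
in the spaces of matrix coefficients of the irreducible representations of $E$
on which $Z$ acts tautologically. By (\ref{eq:act}), $C$ permutes these spaces
as it permutes the characters $\vartheta$. So Lemma \ref{lem:trace} applies to
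every $\vartheta$ with $f_\vartheta\ne0$. In case (a), $f$ is not constant, so
some such $\vartheta$ is nontrivial.

\emph{Type} (2). The commutators $[x,e]$, $e\in E$, form a $C$-invariant
subgroup $[x,E]$. The quotient $E/[x,E]$ is generated by the images of $Z$ and
$Y$, and $C$ permutes the image of $Y$. Hence the kernel $C_0\supset E$ of the
action of $C$ on this quotient has finite index in $C$. The map
$\la\mapsto[x,\la]$ is a homomorphism $C_0\to E/[x,E]$. Let $E_0\le E$ be the
preimage of its image. By (\ref{eq:act}), the $C_0$-orbits in $Ex$ are the
sets $eE_0x$. The $C$-orbit of $x$ is therefore a finite disjoint union of
sets $e_iE_0x$, $1\le i\le r$, with $e_1=1$. By (\ref{eq:Z}) it meets $Zx$
only in $x$. So $E_0\cap Z=1$, and $e_i\notin ZE_0$ for $i>1$.

The linear characters $\om$ of $E$ that are trivial on $E_0$ and identical on
$Z$ form a coset of the compact dual group of $E/ZE_0$. All of them are fixed
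by $x$. The function $F(\om)=\sum_i\om(e_i)$ has mean value $1$ on this coset.
If $\la\in C$ fixes $\om$, then (\ref{eq:act}) gives
$F(\om)=\om([x,\la])^{-1}F(\om)$, because $\la$ permutes the sets $e_iE_0x$.
So every $\om$ in the nonempty open set $\{F\ne0\}$ is regular.

Let $Z=1$. If $E/E_0$ is infinite, this open set has $\cc$ points. This proves
(b), and also (a) in this case. If $E/E_0$ is finite, then $F$ is the Fourier
transform of the set of cosets $e_iE_0$. In case (a) this set is a proper
subset of $E/E_0$, so $F(\om)\ne0$ for some $\om\ne1$.

\emph{Type} (3). Each $e\notin Z$ is conjugate in $E$ to some $ce$ with
$1\ne c\in Z$. So the only positive definite class function that is identical
on $Z$ is the one vanishing off $Z$. It is therefore an $x$-invariant
character $\vartheta$. Representatives of $E/Z$ form an orthonormal basis of
$L^2(\cM_\vartheta)$, so $f$ defines a functional $\tau$ as in Lemma
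\ref{lem:trace}.

Let $w\ne0$ be a $\la$-intertwiner. The moduli of its Fourier coefficients are
constant on cosets of the subgroup $\{[e,\la]Z:e\in E\}$ of $E/Z$. This
subgroup is therefore finite. The part of $w$ supported on one coset is again
a $\la$-intertwiner, hence is proportional to $w$. So $w\in\cA$, and Lemma
\ref{lem:trace} applies.

\emph{Type} (4). The preimages $E_j$ of the perfect groups $B_j$ commute
pairwise, and so do the preimages of the simple factors of $B_0$. Each of the
latter has an irreducible representation of dimension greater than $1$ on
which $Z$ acts tautologically. Their tensor product is an irreducible
representation $\sigma$ of $E_0$ in which only $Z$ acts by scalars. Transport
$\sigma$ to $E_j$ by $x^j$, and let $\vartheta$ be the product of the
resulting normalized characters. Then $\vartheta$ is an $x$-invariant
character, and $\pi_\vartheta(E)$ generates an infinite tensor product of
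matrix algebras. Moreover, $\sup_{e\notin Z}|\vartheta(e)|<1$. It remains to
check (\ref{eq:reg}).

Let $\la\in C$ have a unitary intertwiner $w$. Approximating $w$ in the
$2$-norm by finite tensors, we see that $\vartheta([\la,e])\to1$ uniformly in
$e\in E_j$ as $|j|\to\infty$. So $\la$ centralizes $B_j$ for large $|j|$.
Since $x\la x^{-1}\in E\la$, the element $\la$ induces an inner automorphism
of $B_j$ iff it induces one of $B_{j+1}$. Hence $\la=e\nu$, where $e\in E$ and
$\nu$ centralizes $E/Z$. As $E/Z$ is perfect, $\nu$ centralizes $E$. Then
$[x,\nu]$ lies in the centre $Z$ of $E$, and $[x,\nu]=1$ by (\ref{eq:Z}). So
$[x,\la]=[x,e]$ and $w\in\T\,\pi_\vartheta(e)^{-1}$, which gives
(\ref{eq:reg}).
\end{proof}

\section{Fixed points over a regular character}\label{sec:lift}

We will now prove that regularity is enough to produce a fixed representation
of the whole group.

\begin{prop}\label{prop:lift}
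Let $N\le G$ be invariant, $x\in Gt$, and let $\theta$ be a character of $N$
that is regular for $x$ in $\Gamma$. Then $G$ has a fixed representation whose
restriction to $N$ has a nonzero subrepresentation weakly contained in
$\pi_\theta$.
\end{prop}

\begin{proof}
Call a triple $(H,N,\theta)$ \emph{admissible} if
\begin{itemize}
\item[(i)] $N\le H\le G$, $x$ normalizes $H$, and $N$ is normal in
$\Lambda=H\<x\>$;
\item[(ii)] $\theta$ is a $\Lambda$-invariant character of $N$, regular for
$x$ in $\Lambda$;
\item[(iii)] for each $g\in G\setminus H$, the representations
$n\mapsto\pi_\theta(n)$ and $n\mapsto\pi_\theta(g^{-1}ng)$ of
$N_g=N\cap gNg^{-1}$ are disjoint.
\end{itemize}
The given $N$ and $\theta$, together with the stabilizer of $\theta$ in $G$,
form an admissible triple. Write $(H,N,\theta)\le(H',N',\theta')$ if
$H'\le H$, $N\le N'$ and $\theta'|_N=\theta$. In this case $\pi_{\theta'}|_N$
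is quasi-equivalent to $\pi_\theta$, so disjointness in (iii) passes from the
first triple to the second for all $g\notin H$. By this remark and Lemma
\ref{lem:chain}, a chain has the upper bound
$(\bigcap H_i,\bigcup N_i,\bigcup\theta_i)$. By Zorn's lemma it suffices to
prove the conclusion for a maximal admissible triple $(H,N,\theta)$.

Extend $\theta$ by zero to a trace on $\Lambda$, and let $\la\mapsto u_\la$ be
its GNS representation. The $u_n$, $n\in N$, generate $\cM=\cM_\theta$. The
subspaces $\cM u_\la$ belonging to different cosets of $N$ are orthogonal. Let
$\cU$ be the group of unitaries $z=wu_\la$, where $\la\in\Lambda$ and $w$ is a
unitary $\la$-intertwiner. These are exactly the unitaries of the subspaces
$\cM u_\la$ that commute with $\cM$. We say that $z$ lies over $\la$. The map
$\cU\to\Lambda/N$ has kernel $\T$. The group $\Lambda$ acts on $\cU$ by
conjugation, and $z$ acts on $\cU$ in the same way as $\la$. In the group
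$L=\cU\rtimes\<x\>$ we have
\begin{equation}\label{eq:comm}
[x,z]=\a_x(w)\,u_{[x,\la]}\,w^* .
\end{equation}
So regularity of $\theta$ gives (\ref{eq:Z}) for $L$, with $Z=\T$. Let $\cD$
be the group of those $z\in\cU$ that lie over $H$ and have finite $H$-orbit.
It is $\Lambda$-invariant.

\emph{Step 1. $\cD=\T$.}
Otherwise Lemmas \ref{lem:basic} and \ref{lem:step} give a
$\Lambda$-invariant subgroup $\cE$, with $\T\subsetneq\cE\subset\cD$, and a
character $\vartheta$ of $\cE$ that is regular in $L$ and identical on $\T$.
Let $N'/N$ be the image of $\cE$ in $H/N$. For $n\in N'$ write $u_n=ae$, with
$a\in\cM$ unitary and $e\in\cE$, and put
$$
\pi'(n)=a\otimes\pi_\vartheta(e).
$$
This is a well defined representation of $N'$, and it generates the factor
$\cM\,\overline\otimes\,\cM_\vartheta$. Its character $\theta'$ extends
$\theta$. It also determines $\vartheta$, because
$\theta'(mn)=\tr(u_ma)\vartheta(e)$ for $m\in N$. Thus $\la\in\Lambda$ fixes
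$\theta'$ iff it fixes $\vartheta$, and then it acts on the tensor product
factorwise. In particular, $x$ fixes $\theta'$.

Let $\la\in\Lambda$ fix $\theta'$, let $[x,\la]\in N'$, and let $w'\ne0$ be a
$\la$-intertwiner for $\theta'$. The slices of $w'$ are intertwiners in the
two tensor factors. So, up to a scalar, $w'=w\otimes v$ with unitary
intertwiners $w$ and $v$. Put $z=wu_\la\in\cU$. The element $e=[x,z]$ lies
over $N'$, so $e\in\cE$. By (\ref{eq:comm}), $u_{[x,\la]}=\a_x(w)^*w\,e$.
Since $v$ is a $z$-intertwiner and $\vartheta$ is regular,
$$
\a_x(w')\,\pi'([x,\la])=w\otimes\a_x(v)\pi_\vartheta([x,z])=w'.
$$
So $\theta'$ is regular in $\Lambda$. Let $H'$ be its stabilizer in $H$. For
$g\in H\setminus H'$, condition (iii) holds because distinct characters are
disjoint. Thus $(H',N',\theta')$ is admissible and strictly larger, a
contradiction.

\emph{Step 2. The algebra $\cP=\{u_h:h\in H\}''$ is a factor, and
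$\a=\Ad u_x$ satisfies {\rm (\ref{eq:obs})} on $\cP$.}
Let $j\in\Z$, and let $0\ne y\in\cP u_x^j$ commute with $\cP$. Expand $y$
along the subspaces $\cM u_\la$, $\la\in Hx^j$. Each nonzero component
commutes with $\cM$, so it is a multiple of an element of $\cU$. The group $H$
permutes the components, and their $2$-norms are square summable. So each
nonzero component has finite $H$-orbit.

Two elements of $\cU$ over $Hx^j$ with finite $H$-orbits differ by an element
of $\cD=\T$. Hence $y$ is a multiple of a single $z\in\cU$. For the same
reason $[x,z]\in\T$, and so $[x,z]=1$ by (\ref{eq:Z}). For $j=0$ we have
$z\in\cD=\T$, so $\cP$ is a factor. If $\a^j=\Ad V$, take $y=V^*u_x^j$ to get
$\a(V)=V$.

\emph{Step 3. Induction.}
By (iii) and Kaplansky's theorem, for each $g\in G\setminus H$ there are
contractions $a_k\in C^*(N_g)$ such that both $1-a_k$ and $g^{-1}a_kg$ tend to
$0$ strongly in $\cM$. Put
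$$
c_k^g=(1-a_k)^*(1-a_k)+g^{-1}a_k^*a_kg .
$$
The algebra $A=C^*(u_h:h\in H)$ has an $\a$-invariant irreducible
representation $\sigma$ that respects all the sequences $(c_k^g)_k$. This is
clear if $\cP$ is a matrix algebra. Otherwise it is Proposition
\ref{prop:cov}.

Regard $\sigma$ as a representation of $H$. Then $\sigma|_N$ is weakly
contained in $\pi_\theta$. For $g\notin H$, along a subsequence,
$\sigma(a_k)\to1$ and $\sigma(g^{-1}a_kg)\to0$ strongly. So the summands
$\cH_\sigma$ and $g\cH_\sigma$ of the space of $\rho=\Ind_H^G\sigma$ are
disjoint $N_g$-modules. An operator commuting with $\rho(G)$ therefore
preserves $\cH_\sigma$. It is scalar there, and hence scalar everywhere. Thus
$\rho$ is irreducible. It is fixed because $x$ normalizes $H$ and preserves
the class of $\sigma$.
\end{proof}

\section{Fixed points and Reidemeister classes}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{teo:sep}]
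The subgroup $K$ is invariant. Suppose that $x\in Gt$ and $y\in Kx$ are not
conjugate. By Zorn's lemma there is an invariant subgroup $N\le K$, maximal
among those modulo which $x$ and $y$ are not conjugate. Passing to $G/N$ does
not change the fixed representations, so assume $N=1$. Note that $K\ne1$.

If $K\cap FC(G)=1$, then $K$ embeds in $G/FC_\infty(G)$. This quotient has a
faithful fixed representation by Corollary \ref{cor:icc}, which contradicts
the definition of $K$.

Otherwise $K\cap FC(G)$ contains a basic subgroup $E$. By maximality, $y$ is
conjugate to an element of $Ex$. So $Ex$ meets two classes. Take $\vartheta$
from Lemma \ref{lem:step}(a). The trivial representation is not weakly
contained in $\pi_\vartheta$. So Proposition \ref{prop:lift} gives a fixed
representation that is nontrivial on $E\le K$, again a contradiction.
\end{proof}

\begin{lem}\label{lem:Rfinite}
If $S(\phi)<\cc$, then $R(\phi)<\infty$.
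\end{lem}

\begin{proof}
By Corollary \ref{cor:fd}, all fixed representations are finite-dimensional
and $G$ is FC-hypercentral. By Lemma \ref{lem:basic} there is a continuous
well-ordered chain of invariant subgroups $N_\beta$, from $N_0=1$ to $G$, with
each $N_{\beta+1}/N_\beta$ basic in $\Gamma/N_\beta$ for all $x\in Gt$. Let
$\beta$ be least with $R(G/N_\beta)<\infty$. We show that $\beta=0$.

\emph{Suppose $\beta=\gamma+1$.} Pass to $G/N_\gamma$ and put
$E=N_\beta/N_\gamma$. Some coset $Ex$, $x\in Gt$, meets infinitely many
classes. So $E$ is of type (2) or (4). In type (4), Lemma \ref{lem:step}(c)
and Proposition \ref{prop:lift} give an infinite-dimensional fixed
representation. In type (2), each of the $\cc$ linear characters of Lemma
\ref{lem:step}(b) occurs in a fixed representation. Each fixed representation
contains only finitely many of them, so $S(\phi)=\cc$. Both cases are
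impossible.

\emph{Suppose $\beta$ is a limit ordinal}, and put $N=N_\beta$. For
$\gamma<\beta$ we have $R(G/N_\gamma)\ne R(G/N)$. By Theorem \ref{teo:sep} for
$G/N_\gamma$, some fixed representation is trivial on $N_\gamma$ but not on
$N$. So we can choose inductively terms $M_1<M_2<\dots$ of the chain, with
union $N$, and fixed representations $\rho_k$ such that:
\begin{itemize}
\item $\rho_k$ is trivial on $M_k$ but not on $N$;
\item $\rho_k'=\rho_k\oplus1$ maps $\C M_{k+1}$ onto the algebra
$A_k=\rho'_k(\C N)$.
\end{itemize}
Extend each $\rho_k$ to $\Gamma$. Its trace does not vanish identically on
$Gt$. Since $R(G/N)<\infty$, after passing to a subsequence there is one
$x\in Gt$ such that no $\Tr\rho_k$ vanishes identically on $Nx$. As $\rho_k$
has no $N$-invariant vectors, $A_k$ has two distinct minimal central
projections $p_k^0$ and $p_k^1$, one in each summand of $\rho'_k$, for which
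the functionals $a\mapsto\Tr(p_k^ia\rho_k'(x))$ on $A_k$ are nonzero.

The representation $\sigma_l=\rho'_1\otimes\dots\otimes\rho'_l$ maps
$\C M_{l+1}$ onto $A_1\otimes\dots\otimes A_l$. Indeed, by induction it maps
$\C M_l$ onto $A_1\otimes\dots\otimes A_{l-1}\otimes1$. So the image of
$\C M_{l+1}$ also contains $1\otimes\dots\otimes1\otimes\rho_l'(n)$ for
$n\in M_{l+1}$.

Let $i=(i_1,i_2,\dots)\in\{0,1\}^\N$. The minimal central projection
$p=p_1^{i_1}\otimes\dots\otimes p_l^{i_l}$ defines a character of $M_{l+1}$.
It is regular by Lemma \ref{lem:trace}, applied to the nonzero function
$nx\mapsto\Tr(p\,\sigma_l(nx))$. As $l$ varies, these characters are
compatible. By Lemma \ref{lem:chain} they define a regular character
$\theta_i$ of $N$, and the $\theta_i$ are pairwise distinct.

By Proposition \ref{prop:lift}, the restriction to $N$ of some fixed
representation has an irreducible constituent weakly contained in
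$\pi_{\theta_i}$. On each $M_l$, the representation $\pi_{\theta_i}$ is a
multiple of one finite-dimensional irreducible representation. So the
normalized character of this constituent is $\theta_i$. Each fixed
representation has finitely many constituents. Hence $S(\phi)=\cc$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $S(\phi)<\cc$. By Corollary \ref{cor:fd} and Lemmas \ref{lem:Rfinite} and
\ref{lem:fd}, $G$ is FC-hypercentral and has finitely many fixed
representations, all with finite image. So their common kernel $K$ has finite
index. By Theorem \ref{teo:sep}, $R(\phi)=R(G/K)$. The finite group $G/K$ has
the same fixed representations as $G$, so $R(G/K)=S(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:fg}]
If $S(\phi)\neq\cc$, then by Theorem \ref{teo:main} $R(\phi)$ is finite and
$G$ is FC-hypercentral, hence virtually nilpotent. Conversely, let $G$ be
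virtually nilpotent and $R(\phi)<\infty$. By Lemma \ref{lem:fd} and Theorem
\ref{teo:main}, it suffices to show that each fixed $\rho$ has finite image.
Passing to $G/\ker\rho$, assume that $\rho$ is faithful.

Suppose that $G$ is infinite. It has a characteristic torsion-free nilpotent
subgroup $N$ of finite index, with centre $W\cong\Z^r$, $r\ge1$. The
restriction $\rho|_N$ is a finite sum of $G$-conjugate irreducible
representations. So $W$ acts through one finite $G$-orbit of linear
characters. This orbit is $\Gamma$-invariant, so some $x\in Gt$ fixes one of
its points $\om$. By Lemma \ref{lem:stab}, the centralizer $C_G(x)$ is finite.
Hence the endomorphism $w\mapsto[x,w]$ of $W$ is injective, and its image has
finite index. Since $\om$ is trivial on this image, $\om$ and its conjugates
have finite order. So $\rho(W)$ is finite, a contradiction.
\end{proof}

\section{Congruences for Reidemeister numbers}\label{sec:gauss}

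We will prove that the finite set of Reidemeister classes of $\phi^n$ can
itself serve as the dynamical system. For finite groups the next lemma is due
to Senden and Tertooy \cite{ST}, who use a double count going back to Nagao.
We make the same count with weights.

\begin{lem}\label{lem:count}
Let $\phi$ be an automorphism of $G$ such that $C_G(z)$ is finite for all
$z\in Gt^n$. For $d\mid n$, the number $R(\phi^d)$ equals the number of
Reidemeister classes of $\phi^n$ that are fixed by $\phi^d$.
\end{lem}

\begin{proof}
Let $G$ act by conjugation on the set of commuting pairs
$(y,z)\in Gt^d\times Gt^n$. Let $m\le\infty$ be the sum over the orbits of the
reciprocals of the orders of the stabilizers.

For a fixed $y$, the group $C_G(y)\le C_G(y^{n/d})$ is finite, and the
possible $z$ form the coset $C_G(y)y^{n/d}$. By the orbit--stabilizer formula,
each class of elements $y$ contributes $1$ to $m$. So $m=R(\phi^d)$.

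For a fixed $z$, the possible $y$ form a coset of $C_G(z)$ if $t^dzt^{-d}$ is
$G$-conjugate to $z$. Otherwise there are none. So each class of elements $z$
fixed by $\phi^d$ contributes $1$, and the other classes contribute $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:gauss}]
(a) The endomorphism $\phi$ permutes the Reidemeister classes of $\phi^d$,
because $\phi^d$ acts trivially on them. So passing to the direct limit of
$G\stackrel{\phi}{\to}G\stackrel{\phi}{\to}\cdots$ changes none of the numbers
$R(\phi^d)$, and it turns $\phi$ into an automorphism. The new stabilizers for
$\phi^n$ are direct limits of the old ones. The old ones have bounded order by
Lemma \ref{lem:stab}, so Lemma \ref{lem:count} applies. It shows that
$R(\phi^d)$ is finite for $d\mid n$. By M\"obius inversion, the sum in
(\ref{eq:gauss}) is the number of classes of $\phi^n$ whose $\phi$-orbit has
length exactly $n$.

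(b) Let $\Gamma_0$ be the free product of $\<t\>\cong\Z$ and of groups
$\<y_{n,i},c_{n,i}\>\cong\Z^2$, for $n\ge1$ and $2\le i\le a_n$. Define
$\deg:\Gamma_0\to\Z$ by $\deg t=\deg c_{n,i}=1$ and $\deg y_{n,i}=n$. In
$\Gamma_0$ the following holds.
\begin{itemize}
\item[($*$)] The $y_{n,i}$ are pairwise nonconjugate, are not conjugate to
powers of $t$, and are not proper powers.
\end{itemize}
Suppose that $\Gamma_k$ satisfies ($*$), and that $g\in\Gamma_k$ has degree
$n\ge1$ and is not conjugate to any $y_{n,i}$. Form the HNN extension
$$
\Gamma_{k+1}=\<\Gamma_k,s\mid sgs^{-1}=t^n\>,\qquad\deg s=0 .
$$
No $y_{m,i}$ is conjugate in $\Gamma_k$ into $\<g\>$ or $\<t^n\>$. So each
$y_{m,i}$ fixes only the base vertex of the Bass--Serre tree. Its roots, and
all elements that conjugate it into $\Gamma_k$, therefore lie in $\Gamma_k$.
Thus ($*$) persists.

A countable iteration gives a group $\Gamma=\bigcup\Gamma_k$ in which each
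element of degree $n\ge1$ is conjugate to exactly one of
$t^n,y_{n,2},\dots,y_{n,a_n}$. Each of these commutes with an element of
degree $1$, so its conjugacy class is a single orbit of $G=\ker\deg$. Hence
$\phi=\Ad t|_G$ has $R(\phi^n)=a_n$.

The group $G\cap\Gamma_0$ is free by the Kurosh subgroup theorem. The group
$G\cap\Gamma_{k+1}$ acts on the Bass--Serre tree with trivial edge stabilizers
and one orbit of vertices. So it is the free product of $G\cap\Gamma_k$ and a
free group. Hence $G$ is free.
\end{proof}

\section{Discussion, examples, questions}

The example of \cite{FTV} turns out to be typical. By Theorem \ref{teo:fg},
every automorphism of that group, and of any finitely generated group of
superpolynomial growth, fixes $\cc$ points of the unitary dual.

The authors of \cite{FTV} proposed to save the conjecture by changing the dual
object. Theorem \ref{teo:gauss}(b) shows that this cannot be done for all
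countable groups, or even for all residually finite ones. Take $a_1=1$ and
$a_2=2$. No permutation of any set has exactly one fixed point while its
square has exactly two. (That a single number $R(\phi)$ can be prescribed on
the free group of infinite rank was shown in \cite{DG}.)

Two examples show the role of the hypotheses. First, let $\phi$ be the shift
on $G=\bigoplus_{\Z}A_5$, given by $\phi(g)_j=g_{j-1}$ (cf.\ \cite{Tro16}).
The ordered product $\cdots g_1g_0g_{-1}\cdots$ is a complete invariant of
twisted conjugacy, so $R(\phi)=60$. There is no proper invariant subgroup of
finite index, so $S(\phi)=\cc$ by Theorem \ref{teo:main}. Thus, without finite
generation, FC-hypercentrality and finiteness of $R(\phi)$ do not imply
$S(\phi)=R(\phi)$.

Second, the one-sided shift $(g_0,g_1,\dots)\mapsto(1,g_0,g_1,\dots)$ on
$\bigoplus_{j\ge0}A_5$ also has $R(\phi)=60$. In a fixed representation the
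first factor commutes with the irreducible image of $\phi(G)$, so it acts
trivially. By induction so do all the factors. Hence $S(\phi)=1$, and Theorem
\ref{teo:main} does not extend to endomorphisms.

We leave two questions. Is there a purely group-theoretic description of the
pairs $(G,\phi)$ with $S(\phi)<\infty$ when $G$ is infinitely generated? Do
the congruences (\ref{eq:gauss}) hold for all amenable groups?

\end{document}
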